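\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Fin{{\rm Fin}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Finiteness in number systems with a negative quadratic base:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the numbers with finite $(-\beta)$-expansion
form a ring whenever $\beta$ is a quadratic Pisot number whose conjugate
is positive. This was conjectured by Ito and Sadahiro and first proved by
Mas\'akov\'a, Pelantov\'a and V\'avra. We show that, in the expansion of
any element of $\Z[\beta,\beta^{-1}]$, consecutive digits are eventually
opposite to each other. Being non-negative, they must vanish. The argument
applies to every representation with digits in
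$\{0,1,\dots,\lfloor\beta\rfloor\}$, whatever algorithm produces it.
\end{abstract}

\section{Introduction}

In an integer base, sums, differences and products of terminating
expansions terminate again. For the expansions in a real base $\beta>1$
introduced by R\'enyi~\cite{Renyi}, this holds only for special bases.
They are said to have the finiteness property, a notion which goes back to
Frougny and Solomyak~\cite{FruSo}.

Ito and Sadahiro~\cite{ItoSadahiro} defined expansions in the base
$-\beta$. They conjectured that the set $\Fin(-\beta)$ of numbers with a
finite expansion is a ring when $\beta$ is the larger root of
\begin{equation}\label{eq:poly}
x^2-mx+n\,,\qquad m,n\in\Z,\quad m\geq n+2\geq 3\,.
\end{equation}
Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{MPV} proved the conjecture.
Starting from the description of admissible digit strings, they list the
ways in which adding 1 can destroy admissibility, and they repair each of
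them by a family of rewriting rules.

The simplest earlier proof known to us is due to Kr\v cm\'arikov\'a,
Steiner and V\'avra~\cite[Theorem~4]{KSV}, whose result covers a class of
bases of arbitrary degree. In degree two, with $\beta'$ denoting the
conjugate of $\beta$, it has three steps. First, the
$(-\beta)$-transformation, restricted to $\Z[\beta]$, is conjugated to the
shift radix system
\begin{equation}\label{eq:srs}
z\mapsto-\Big\lfloor\beta'z+\frac{\beta}{\beta+1}\Big\rfloor\,,
\qquad z\in\Z\,.
\end{equation}
Second, a criterion of Surer~\cite{Surer} and Brunotte, quoted as
\cite[Proposition~6]{KSV}, reduces the problem to a finite set of
witnesses. Third, non-zero cycles among the witnesses are excluded by
proving the estimate $\beta'\leq\beta/(\beta+1)$.

The purpose of this note is to give a proof which needs no admissibility
condition, no rewriting rules, no witnesses and no estimate on the base
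beyond the hypothesis $0<\beta'<1$. We keep the integer coordinates behind
the first step of~\cite{KSV}; for positive bases they are due to
Hollander~\cite{Hollander}, see also~\cite{ABBPT}. We also use that these
coordinates do not grow in modulus, a standard observation on
one-dimensional shift radix systems. The difference lies in how we
conclude. An analysis of the map~\eqref{eq:srs} alone cannot avoid the
estimate of the third step, because the cycle $1\mapsto-1\mapsto1$ appears
when $\beta'$ is replaced by any number strictly between
$\beta/(\beta+1)$ and 1. We return to the digits instead, and their sign
finishes the proof.

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:quad}
we prove the conjecture (Theorem~\ref{thm:main}) and then record two
by-products of the argument. No result from the literature is used in the
proofs. The other results of~\cite{MPV}, such as the numbers of fractional
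digits for unit bases, are not discussed here.

\section{Ito-Sadahiro expansions}\label{sec:def}

Fix $\beta>1$ and put
$I_\beta=\big[\frac{-\beta}{\beta+1},\frac1{\beta+1}\big)$. Given
$x\in\R$, let $j\geq0$ be the least integer for which
$r_0=x(-\beta)^{-j}$ lies in the interior of $I_\beta$. For $k\geq1$,
define the digits $y_k$ and the remainders $r_k$ by
$$
y_k=\Big\lfloor-\beta r_{k-1}+\frac{\beta}{\beta+1}\Big\rfloor\,,\qquad
r_k=-\beta r_{k-1}-y_k\,.
$$
All remainders lie in $I_\beta$, and so
$$
x=\sum_{k=1}^\infty y_k(-\beta)^{j-k}\,.
$$
This is the $(-\beta)$-expansion of $x$, with the convention for $j$
adopted in~\cite{MPV}. The set $\Fin(-\beta)$ consists of those $x$ for
which $y_k=0$ for all large $k$.

The digits are non-negative because $r_{k-1}<\frac1{\beta+1}$. Thus, for
all $k\geq1$,
\begin{equation}\label{eq:facts}
r_k=-\beta r_{k-1}-y_k\,,\qquad |r_k|<1\,,\qquad y_k\in\{0,1,2,\dots\}\,.
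\end{equation}
Nothing else about the expansion will be needed.

\section{Quadratic Pisot bases}\label{sec:quad}

A quadratic Pisot number is a quadratic algebraic integer $\beta>1$ whose
conjugate satisfies $|\beta'|<1$. We treat the two signs of $\beta'$
separately. The conjecture concerns only the first case.

\subsection{Case $\boldsymbol{\beta^2=m\beta-n}$,
$\boldsymbol{m\geq n+2\geq 3}$}

The conditions in~\eqref{eq:poly} say that the polynomial is positive at 0
and negative at 1, that is, $0<\beta'<1<\beta$. They therefore describe
exactly the quadratic Pisot numbers with positive conjugate.

\begin{thm}\label{thm:main}
Let $\beta$ be the larger root of~\eqref{eq:poly}. Then
$\Fin(-\beta)=\Z[\beta,\beta^{-1}]$. In particular, $\Fin(-\beta)$ is a
ring.
\end{thm}

\begin{proof}
Clearly $\Fin(-\beta)\subset\Z[\beta,\beta^{-1}]$. Conversely, let
$x\in\Z[\beta,\beta^{-1}]$. By~\eqref{eq:facts} we have
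$r_k\in(-\beta)^kr_0+\Z[\beta]$, so $r_k\in\Z[\beta]=\Z+\Z\beta'$ for
large $k$. Since $\beta+\beta'=m$ and $\beta\beta'=n$,
$$
r_k=a+b\beta'\quad\Longrightarrow\quad r_{k+1}=-(ma+nb+y_{k+1})+a\beta'\,.
$$
Hence there are integers $a_k$ such that, for all large $k$,
\begin{equation}\label{eq:coord}
r_k=a_k+a_{k-1}\beta'\,.
\end{equation}
From $|r_k|<1$ and $|\beta'|<1$ we get $|a_k|<|a_{k-1}|+1$. The
non-negative integers $|a_k|$ thus do not increase, so they are eventually
constant. The equality $a_k=a_{k-1}\neq0$ would give
$|r_k|\geq1+\beta'>1$. Therefore $a_k=-a_{k-1}$ for all large $k$.

By~\eqref{eq:coord} it follows that $r_{k+1}=-r_k$, and then
by~\eqref{eq:facts} that $y_{k+1}=-y_k$, for all large $k$. As the digits
are non-negative, they are eventually zero.
\end{proof}

\begin{ex}
Take $m=4$ and $n=2$, so that $\beta=2+\sqrt2$, and let
$x=r_0=-2+3\beta'$. The integers $a_{-1},a_0,a_1,\dots$ are
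$3,-2,1,-1,0,0,\dots$, and the digits
$y_{k}=-(a_{k}+4a_{k-1}+2a_{k-2})$ are $1,1,2,2,0,0,\dots$
\end{ex}

A number usually has many representations in the base $-\beta$ over the
alphabet $\{0,1,\dots,\lfloor\beta\rfloor\}=\{0,1,\dots,m-1\}$, among them
the greedy and lazy ones studied in~\cite{HMP}. Since the proof above uses
only~\eqref{eq:facts}, it applies to all of them.

\begin{prop}\label{p:all}
Let $\beta$ be the larger root of~\eqref{eq:poly}, and suppose that
$$
\sum_{k=1}^\infty y_k(-\beta)^{j-k}\in\Z[\beta,\beta^{-1}]\,,\qquad
\hbox{where }\ j\in\Z,\ y_k\in\{0,1,\dots,m-1\}\,.
$$
Then $y_k=0$ for all large $k$.
\end{prop}

\begin{proof}
Put $r_k=\sum_{i\geq1}y_{k+i}(-\beta)^{-i}$. Then
$r_0\in\Z[\beta,\beta^{-1}]$ and $r_k=-\beta r_{k-1}-y_k$. Keeping only
the terms with odd $i$, or only those with even $i$, we find
$$
-\frac{(m-1)\beta}{\beta^2-1}\leq r_k\leq\frac{m-1}{\beta^2-1}\,.
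$$
Now $\beta^2-1-(m-1)\beta=\beta-n-1$, which is positive because
$\beta=m-\beta'>m-1\geq n+1$. So $|r_k|<1$. Thus~\eqref{eq:facts} holds,
and the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

The digit $m$ cannot be added to the alphabet in Proposition~\ref{p:all}.
Indeed, the periodic sequence $m,n+1,m,n+1,\dots$ with $j=0$ represents
$(-m\beta+n+1)/(\beta^2-1)=-1$.

\subsection{Case $\boldsymbol{\beta^2=m\beta+n}$,
$\boldsymbol{m\geq n\geq 1}$}

Here $-1<\beta'<0$. The set $\Fin(-\beta)$ is closed under
addition~\cite{MV}, but it is not a ring, since the expansion of $-1$ ends
with an infinite repetition of the digit $m-n+1$, see~\cite{MPV}. Our
argument shows that every element of $\Z[\beta,\beta^{-1}]$ has a tail of
a similar form.

\begin{prop}
Let $\beta$ be the larger root of $x^2-mx-n$, where $m\geq n\geq1$ are
integers. The digits of the $(-\beta)$-expansion of any
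$x\in\Z[\beta,\beta^{-1}]$ are eventually equal to a fixed multiple of
$m-n+1$.
\end{prop}

\begin{proof}
The first paragraph of the proof of Theorem~\ref{thm:main}, with $-n$ in
place of $n$, gives~\eqref{eq:coord} and shows that $|a_k|$ is eventually
constant. This time $a_k=-a_{k-1}\neq0$ is impossible, as it would give
$|r_k|\geq1-\beta'>1$. Hence $a_k$ is eventually equal to a fixed integer
$a$. For large $k$ we then have $r_k=a(1+\beta')$ and
$$
y_k=-a(1+\beta)(1+\beta')=-a(m-n+1)\,,
$$
as claimed.
\end{proof}

\end{document}
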